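\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\jh}{{\hat\jmath}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\real}{\operatorname{Re}}

\title[Optimal H\"older exponents for residue currents]{The optimal H\"older exponent for the residue current of a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact modulus of continuity of the regularized residue integral of a complete intersection of any codimension, and its exact rate of convergence to the Coleff--Herrera current. In particular, if the multiplicity is $\mu\geq 2$, the integral is H\"older continuous with the sharp exponent $1/\mu$. We find the largest tube domain in which the Mellin transform is holomorphic for all complete intersections of that multiplicity. We also prove that the unregularized residue integral converges outside a thin set of radii.\\
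{\bf MSC}: 32A27; 32C30
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\ldots,f_m)$ define a complete intersection on a reduced complex space $X$ of pure dimension $n$. The Coleff--Herrera current $R^f$, \cite{CH}, acts on a test form $\varphi$ of bidegree $(n,n-m)$ as the limit of the residue integral
\[
I^{\varphi}(\epsilon)=\int_{|f_1|^2=\epsilon_1,\ldots,|f_m|^2=\epsilon_m}\frac{\varphi}{f_1\cdots f_m}
\]
when each $\epsilon_j$ tends to zero faster than all powers of the next one. Passare and Tsikh, \cite{PT2}, showed that the unrestricted limit need not exist, and Bj\"ork, \cite{Bj}, that $I^\varphi$ can be unbounded. For cases where the limit does exist, see Vidras and Yger, \cite{VY}.

The behaviour improves after smoothing. By a \emph{cut-off} we mean a smooth function $\chi$ on $[0,\infty]$ with $\chi(0)=0$ and $\chi(\infty)=1$. We call it \emph{flat} if it is constant near $0$ and near $\infty$. Given cut-offs $\chi_j$, put $\chi_j^\epsilon=\chi_j(|f_j|^2/\epsilon_j)$. For $0\leq p\leq m$ and test forms of bidegree $(n,n-p)$, let
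\begin{equation}\label{reg}
\I^{\varphi}(\epsilon)=\int_X\frac{\debar\chi_1^\epsilon\wedge\cdots\wedge\debar\chi_p^\epsilon\,\chi_{p+1}^\epsilon\cdots\chi_m^\epsilon}{f_1\cdots f_m}\wedge\varphi .
\end{equation}
Passare, \cite{P}, proved convergence along the paths $(\delta^{s_1},\ldots,\delta^{s_m})$ for $s$ outside finitely many hyperplanes. Samuelsson proved that \eqref{reg} is H\"older continuous on the closed orthant when $m=2$, \cite{S1}, and when $m=3$, $p\geq2$, \cite{S2}. Bj\"ork and Samuelsson, \cite{BS}, did so for all $m$ and $p$, and L\"ark\"ang and Samuelsson Kalm, \cite{LS}, extended this to sections of vector bundles. By these works $\I^\varphi(0)$ is independent of the cut-offs, and it equals $R^f.\varphi$ if $p=m$. Their H\"older exponent is a positive number coming from a resolution of singularities, and its best value is left undetermined. In this paper we determine it.

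The problem is local, so we take $X$ to be an analytic subset of a neighborhood of $0\in\C^N$, with $f(0)=0$. As in \cite{BS} we only assume that
\begin{equation}\label{CI}
\text{$(f_1,\ldots,f_p)$ and all $(f_1,\ldots,f_p,f_k)$, $k>p$, are complete intersections.}
\end{equation}
The \emph{multiplicity} of a complete intersection $g$ of codimension $q$ is the number of sheets at $0$ of the finite map $(g,L)\colon X\to\C^n$ for a generic linear map $L\colon\C^N\to\C^{n-q}$. It is the Lelong number of the intersection cycle; see \cite{Ch}. Let $\mu$ be the largest multiplicity occurring in \eqref{CI}. For polynomials in $\C^n$ it is at most the product of the degrees.

In the theorems below, test forms are supported in a fixed, sufficiently small neighborhood of $0$, $\|\varphi\|_M$ is the $C^M$-norm, and $|\epsilon|=\max_j\epsilon_j$. The constants $C$ and $M$ are independent of $\varphi$ and $\epsilon$.

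\begin{theorem}\label{T1}
Assume \eqref{CI}. If $\mu\geq2$, or if the cut-offs are flat, then for all $\epsilon,\epsilon'\in[0,\infty)^m$,
\[
|\I^\varphi(\epsilon)-\I^\varphi(\epsilon')|\leq C\|\varphi\|_M\sum_{j=1}^m\big|\epsilon_j^{1/\mu}-(\epsilon_j')^{1/\mu}\big|.
\]
In the remaining case $\I^\varphi$ has modulus of continuity $O(\delta|\log\delta|)$. For no $\mu$ can the H\"older exponent $1/\mu$ be increased.
\end{theorem}

A particular $f$ can behave better than its multiplicity suggests. The exact answer is given by volumes. Let $p=m$, let $U$ be a small neighborhood of $0$ in $X$ with the Euclidean metric, and put
\begin{align*}
v_j(t)&=\sup_{r_i>0}\int_{U\cap\{|f_j|^2<t,\ r_i<|f_i|^2<er_i\text{ for }i\neq j\}}\Big|\bigwedge_{i\neq j}\frac{df_i}{f_i}\Big|^2dV,\qquad 1\leq j\leq m,\\
v_0(t)&=t^{1-m}\sum_{j=1}^m\int_{U\cap\{|f|^2<t\}}\Big|\bigwedge_{i\neq j}df_i\Big|^2dV.
\end{align*}
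Up to a constant, the first integral is the mean volume of the set $\{|f_j|^2<t\}$ in a fiber of the other functions. We will see that, as $t\to0$,
\[
v_j(t)\asymp\omega_j(t):=t^{c_j}|\log t|^{\kappa_j},\qquad 0\leq j\leq m,
\]
with rational numbers $c_j\in[1/\mu,1]$ and integers $\kappa_j\geq0$ that are independent of $U$ and can be read off from a resolution. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$.

\begin{theorem}\label{T2}
Assume \eqref{CI} with $p=m$ and let the cut-offs be flat. For small $\epsilon_0>0$ and $\epsilon,\epsilon'\in[0,\epsilon_0]^m$ we have
\begin{align}
|\I^\varphi(\epsilon)-\I^\varphi(\epsilon')|&\leq C\|\varphi\|_M\sum_{j=1}^m\omega_j(|\epsilon_j-\epsilon_j'|),\label{modulus}\\
|\I^\varphi(\epsilon)-R^f.\varphi|&\leq C\|\varphi\|_M\,\omega_0(|\epsilon|).\label{rate}
\end{align}
Both estimates are optimal for every $f$. More precisely, there is a test form $\varphi_0$, with arbitrarily small support, such that if the cut-offs are also nondecreasing, then for all $j$ and all small $\delta>0$,
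\begin{align}
\sup_{|\epsilon|\leq\epsilon_0,\ \epsilon_j=0}|\I^{\varphi_0}(\epsilon+\delta e_j)-\I^{\varphi_0}(\epsilon)|&\geq\omega_j(\delta)/C,\label{low1}\\
|\I^{\varphi_0}(\delta,\ldots,\delta)-R^f.\varphi_0|&\geq\omega_0(\delta)/C.\label{low2}
\end{align}
\end{theorem}

The exact modulus of continuity for $p<m$ follows as well; see Remark \ref{mixed}. If $m=1$ and $X$ is smooth, then $c_0=c_1$ is the log canonical threshold of $f$, and $c_1\geq1/\mu$ is Skoda's inequality, \cite{Sk}. If $m=n$, then $1/c_0$ is the \L ojasiewicz exponent of $f$; see Remark \ref{loj}.

One can also regularize by analytic continuation, starting from the Mellin transform
\[
\Gamma^\varphi(\lambda)=\int_X\frac{\debar|f_1|^{2\lambda_1}\wedge\cdots\wedge\debar|f_p|^{2\lambda_p}\,|f_{p+1}|^{2\lambda_{p+1}}\cdots|f_m|^{2\lambda_m}}{f_1\cdots f_m}\wedge\varphi .
\]
It is defined for large $\real\lambda_j$ and extends meromorphically to $\C^m$; see \cite{PT1,S3}. Holomorphy at the origin is due to Berenstein and Yger for $m=2$, see \cite{BGVY}, and to Samuelsson for $m=3$, \cite{S2}, and in general, \cite{S3}. The domain obtained in \cite{S3} is $\{\real\lambda_j>-\varepsilon \text{ for all } j\}$ for some $\varepsilon>0$. We write $s^-=\max(-s,0)$.

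\begin{theorem}\label{T3}
Assume \eqref{CI}. Then $\Gamma^\varphi$ is holomorphic in the tube
\[
\sum_{j=1}^m(\real\lambda_j)^-<\frac1\mu .
\]
If $p=m$ and $\mu\geq2$, every real boundary point of this tube is a pole for some $f$ of multiplicity $\mu$ and some $\varphi$. For a given $f$, with $p=m$, the function $\Gamma^\varphi$ is holomorphic in the tube $\sum_j(\real\lambda_j)^-/c_j<1$, and $\Gamma^{\varphi_0}$ is singular at each of its vertices $-c_je_j$.
\end{theorem}

Our last result removes the smoothing. It shows that the divergence found by Passare, Tsikh and Bj\"ork is confined to a thin set.

\begin{theorem}\label{T4}
Assume \eqref{CI} with $p=m$ and let $0<\gamma<c_0$. There are $a,\epsilon_0>0$ and a set $E\subset(0,\epsilon_0)^m$, independent of $\varphi$, such that
\begin{itemize}
\item[(i)] $E$ fills at most the fraction $C|\epsilon|^a$ of any box $\prod_j[\epsilon_j,2\epsilon_j]$;
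\item[(ii)] $|I^\varphi(\epsilon)-R^f.\varphi|\leq C\|\varphi\|_M|\epsilon|^\gamma$ for $\epsilon\in(0,\epsilon_0)^m\setminus E$;
\item[(iii)] for every $s\in(0,\infty)^m$ and almost every $r\in(0,\infty)^m$, the point $(r_1\delta^{s_1},\ldots,r_m\delta^{s_m})$ lies outside $E$ for all small $\delta>0$.
\end{itemize}
No such set exists if $\gamma>c_0$.
\end{theorem}

In contrast to Passare's theorem, no exponent vector $s$ is excluded in (iii). We do not settle the case $\gamma=c_0$, and we do not determine all poles of $\Gamma^\varphi$ for a given $f$. Nor do we consider the products with general Coleff--Herrera currents in \cite{BS} or the vector bundles in \cite{LS}.

Section \ref{notation} fixes notation and outlines the argument. Section \ref{example} gives the example which shows that the bounds in terms of $\mu$ are sharp. The estimates that we need are collected in Section \ref{lemmas}, and the theorems are proved in Section \ref{proofs}.

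\section{Notations and an overview of the proof}\label{notation}

For $J\subset\{1,\ldots,m\}$ we write $f_J=(f_i)_{i\in J}$, $df_J=\bigwedge_{i\in J}df_i$ and $d\log f_J=\bigwedge_{i\in J}df_i/f_i$. The subscript is dropped when $J$ is the whole set, and $\jh$ is the complement of $\{j\}$. We use the same conventions for the coordinates $z$ on $\C^N$ and $w$ on $\C^m$. After a generic linear change of $z$ we may assume the following: whenever $f_J$ is a complete intersection and $|J|+|S|=n$, the map $(f_J,z_S)$ is finite at $0$ and its number of sheets is the multiplicity of $f_J$. Such a change affects the $v_j$ only by bounded factors.

Put $P=\{1,\ldots,p\}$. Let $\J_j$ be the family of sets $J\not\ni j$ for which $J\cup\{j\}$ is either $P$ or $P\cup\{k\}$ with $k>p$. For such $J$, both $f_J$ and $(f_J,f_j)$ are complete intersections at $0$. If $p=m$, then $\J_j=\{\jh\}$.

For a $(k,0)$-form $\xi$ let $\sq{\xi}=i^{k^2}\xi\wedge\bar\xi$, so that $\sq{\xi\wedge\xi'}=\sq\xi\wedge\sq{\xi'}$. Outside $\{f_1\cdots f_m=0\}$ we define
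\[
F=(\log|f_1|^2,\ldots,\log|f_m|^2),\qquad \sigma_J=\sum_{|S|=n-|J|}\sq{d\log f_J\wedge dz_S}.
\]
The measure $\sigma_J$ is a constant times $|d\log f_J|^2dV$. For $J\in\J_j$ let
\[
v_{J,j}(t)=\sup_Q\,\sigma_J\big(U\cap\{F_J\in Q,\ |f_j|^2<t\}\big),
\]
where $Q$ runs through the unit cubes in $\R^J$. Thus $v_{\jh,j}$ is a constant times $v_j$. For a cut-off $\chi$ we put $\tilde\chi(t)=t\chi'(t)$. Then
\[
\debar\chi_j^\epsilon=\tilde\chi_j^\epsilon\,d\bar f_j/\bar f_j,\qquad \epsilon_j\partial_{\epsilon_j}\chi_j^\epsilon=-\tilde\chi_j^\epsilon .
\]

By Hironaka's theorem, \cite{Hi}, there is a smooth modification $\pi\colon\X\to X$, defined over a neighborhood of $0$, with the following property. Each point of $\X$ is the center of arbitrarily small charts, identified with the unit polydisc $\Delta$, in which the exceptional set is a union of coordinate hyperplanes, the ideal $(f_1,\ldots,f_m)$ is generated by a monomial, and
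\begin{equation}\label{monomial}
f_i=u_i\,x^{a_i},\qquad d\log f_J\wedge dz_S=u\,x^b\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}
\end{equation}
for all those forms of degree $n$ that do not vanish identically. We omit $\pi^*$ from the notation. The functions $u_i,u$ are holomorphic and without zeros near $\bar\Delta$. The exponent $b$ depends on $J$ and $S$, and it lies in $\N^n$ because the poles are logarithmic. Write $x_k=e^{-y_k/2+i\theta_k}$ and let $A=(a_{ik})$. Then
\[
F=-Ay+q(x),
\]
where $q$ is real analytic near $\bar\Delta$. We use only charts so small that $q(\bar\Delta)$ has diameter at most $1$.

The proof begins with an idea from \cite{S3} and \cite{BS}: vary one parameter $\epsilon_j$ at a time, and integrate by parts on $X$ so that no $\debar$ falls on the $j$-th factor. The resulting integrals are treated on $\X$ by a Taylor expansion in which the moduli of the monomials are frozen. This device goes back to \cite{CH} and \cite[Section 5]{S1}. What we add is to keep all of the antiholomorphic factor $\bar x^b$. The angular integration then turns it into $|x^b|^2$, whatever the holomorphic denominator is. The residue integral is thereby dominated by the positive measure $\sigma_J$, which lives on $X$. There the complete intersection hypothesis can be used directly, through a Weierstrass polynomial, and the division lemmas of \cite{S2,S3,BS} are not needed.

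For the lower bounds we construct a test form whose residue integral is a mean value of a plurisubharmonic function. For Theorem \ref{T4} we compare $I^\varphi$ with $\I^\varphi$ for very steep cut-offs, after discarding the nearly critical values of $F$.

\section{An example}\label{example}

Let $X=\C^m$, $p=m$, $1\leq k\leq m$, and
\[
f_1=z_1^\mu-z_2-\cdots-z_k,\qquad f_i=z_i,\quad i\geq2 .
\]
The map $w=f(z)$ has $\mu$ sheets, and $z_1^\mu=w_1+\cdots+w_k$. Let $\rho(w)$ be a product of nonnegative test functions of the single variables $w_i$, each equal to $1$ near $0$, and take $\varphi=\rho(f)|z_1|^2df$. For flat nondecreasing cut-offs and small $\epsilon$, the integral $\I^\varphi(\epsilon)$ is a nonzero constant times
\[
\int|w_1+\cdots+w_k|^{2/\mu}\prod_i\tilde\chi_i(|w_i|^2/\epsilon_i)\,\sq{d\log w}.
\]
This is positive and homogeneous of degree $1/\mu$ in $\epsilon$. Hence the exponent in Theorem \ref{T1} is sharp.

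Now let $\mu\geq2$. In $\Gamma^\varphi$ we write $\lambda_1^2|w_1|^{2\lambda_1-2}=\partial_{w_1}\partial_{\bar w_1}|w_1|^{2\lambda_1}$ and integrate by parts. We find that $\lambda_1^2\Gamma^\varphi/(\lambda_1\cdots\lambda_m)$ is a nonzero constant times
\begin{equation}\label{exint}
\int|w_1+\cdots+w_k|^{2/\mu-2}\,|w_1|^{2\lambda_1}\prod_{i\geq2}|w_i|^{2\lambda_i-2}\rho(w)\,\sq{dw},
\end{equation}
plus a function that is holomorphic for $\lambda_1\in\C$ and $\real\lambda_2,\ldots,\real\lambda_m>0$. Let $\lambda$ be real, with $\lambda_1>-1$ and $\lambda_2,\ldots,\lambda_m$ small and positive. Blowing up $\{w_1=\cdots=w_k=0\}$ gives normal crossings, and shows that \eqref{exint} converges if and only if $\lambda_1+\cdots+\lambda_k>-1/\mu$.

By Landau's theorem, the Laplace transform of a positive measure on a half-line is singular at its abscissa of convergence, \cite[Chapter II, \S5]{W}. The polar set of $\Gamma^\varphi$ therefore contains an open piece of the real hyperplane
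\[
\lambda_1+\cdots+\lambda_k=-1/\mu .
\]
Being analytic, it contains the whole hyperplane. When we vary $k$ and permute the indices, these hyperplanes cover the boundary of $\{\sum s_j^-<1/\mu\}$ in $\R^m$. This proves the second assertion of Theorem \ref{T3}.

\begin{remark}
The Passare--Tsikh map $f=(z_1^4,\,z_1^2+z_2^2+z_1^3)$ has $\mu=8$. On a line $z_1=\text{const}$, the set $\{|f_2|^2<t\}$ has area $O(t^{1/2})$, and this order is attained for small $z_1$. On a curve $f_2=\text{const}$, the condition $|f_1|^2<t$ says that $|z_1|<t^{1/8}$, and it confines $z_2^2$ to a disc of radius $O(t^{1/4})$. The area is then of order $t^{1/4}$. So here $\omega_1(t)=t^{1/4}$ and $\omega_2(t)=t^{1/2}$.
\end{remark}

\section{Preliminary lemmas}\label{lemmas}

We start with the domination estimate. For $\Phi\in C^\infty(\R^m)$ put
\[
\Phi^*(\tau)=\max_{|\alpha|\leq M}\ \max_{|\tau'-\tau|\leq1}|\partial^\alpha\Phi(\tau')|.
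\]

\begin{lemma}\label{chart}
Consider a chart as in Section \ref{notation}. Let $b,\ell\in\N^n$ and $M\geq|b+\ell|$. For $\psi\in C_c^\infty(\Delta)$ we have
\begin{equation}\label{chartint}
\Big|\int_\Delta\Phi(F)\,\psi\,\frac{\bar x^b}{x^\ell}\,dy\,d\theta\Big|\leq C\|\psi\|_M\int_\Delta\Phi^*(F)\,|x^b|^2\,dy\,d\theta
\end{equation}
whenever the left-hand integral converges absolutely. The constant is independent of $\Phi$ and $\psi$.
\end{lemma}

\begin{proof}
Let $H$ be smooth on $\bar\Delta$, let $\nu=b+\ell$, and put
\[
h(r)=\int H(r_1e^{i\theta_1},\ldots,r_ne^{i\theta_n})\,e^{-i\nu\cdot\theta}\,d\theta .
\]
At $r_k=0$, the $l$-th derivative of $H$ with respect to $r_k$ is a trigonometric polynomial of degree at most $l$ in $\theta_k$. Hence $\partial_{r_k}^lh=0$ on $\{r_k=0\}$ for $l<\nu_k$. Taylor's formula, applied in one variable after another, gives $|h(r)|\leq C\|H\|_M\,r^\nu$.

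Now fix $y$, let $r_k=e^{-y_k/2}$, and apply this to
\[
H(x')=\Phi(-Ay+q(x'))\,\psi(x').
\]
For every $x$ on the torus with radii $r$ and every $x'\in\bar\Delta$, the argument of $\Phi$ is within distance $1$ of $F(x)$. So $\|H\|_M\leq C\|\psi\|_M\Phi^*(F(x))$. On the torus, $H=\Phi(F)\psi$ and $\bar x^b/x^\ell=r^{b-\ell}e^{-i\nu\cdot\theta}$. The $\theta$-integral on the left of \eqref{chartint} is thus bounded by
\[
C\|\psi\|_M\,r^{b-\ell}r^{b+\ell}\int\Phi^*(F)\,d\theta .
\]
It remains to integrate in $y$.
\end{proof}

\begin{proposition}\label{dom}
Let $K\subset U$ be compact and $J\subset\{1,\ldots,m\}$. There are $C$ and $M$ such that
\[
\Big|\int_X\Phi(F)\,\frac{\overline{d\log f_J}\wedge\varphi}{f_1\cdots f_m}\Big|\leq C\|\varphi\|_M\int_U\Phi^*(F)\,d\sigma_J
\]
for all $\Phi$ and all $(n,n-|J|)$ test forms supported in $K$ for which the left-hand integral converges absolutely.
\end{proposition}

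\begin{proof}
Write $\varphi=\sum_Sd\bar z_S\wedge\varphi_S$ with $\varphi_S$ of bidegree $(n,0)$. Cover $\pi^{-1}(K)$ by finitely many charts in $\pi^{-1}(U)$ and take a partition of unity. By \eqref{monomial}, the integral becomes a finite sum of integrals as in \eqref{chartint}, with $\ell=\sum a_i$ and $\|\psi\|_M\leq C\|\varphi\|_M$. Again by \eqref{monomial}, $|x^b|^2dy\,d\theta\leq C\sigma_J$ for each of them.
\end{proof}

We next estimate the measures. The first lemma is a fiberwise form of the classical Weierstrass argument for the integrability of $|f|^{-2c}$.

\begin{lemma}\label{volume}
Let $U$ be small enough. If $f_J$ is a complete intersection, then $\sigma_J(U\cap\{F_J\in Q\})\leq C$ for all unit cubes $Q$. If $J\in\J_j$, then
\[
v_{J,j}(t)\leq C\min(t,1)^{1/\mu},\qquad t>0.
\]
\end{lemma}

\begin{proof}
Fix $S$ with $|J|+|S|=n$. The map $(f_J,z_S)$ has boundedly many sheets on $U$. The integral of $\sq{d\log f_J\wedge dz_S}$ over a subset of $U$ is therefore at most a constant times the integral of $\sq{d\log w_J\wedge dz_S}$ over its image. This gives the first statement.

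If $J\in\J_j$, then $S$ is nonempty. Pick $k\in S$ and let $S'=S\setminus\{k\}$. The finite map $(f_J,f_j,z_{S'})$ has at most $\mu$ sheets. Taking the product of $T-z_k$ over its fibers, we get a monic polynomial $\Pi$ in $T$, of degree at most $\mu$ and with holomorphic coefficients, such that $\Pi(z_k;f_J,f_j,z_{S'})=0$ on $U$. It follows that
\[
|\Pi(z_k;f_J,0,z_{S'})|\leq C|f_j|.
\]
If $|f_j|^2<t\leq1$, then $z_k$ lies within distance $Ct^{1/(2\mu)}$ of a root of the last polynomial. These roots depend only on $(f_J,z_{S'})$. For fixed $(w_J,z_{S'})$, the image of $U\cap\{|f_j|^2<t\}$ thus has area $O(t^{1/\mu})$ in the $z_k$-plane. Fubini's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{asymp}
Let $v=v_{J,j}$ with $J\in\J_j$, or let $p=m$ and $v=v_0$. There are a rational number $c\in[1/\mu,1]$ and an integer $\kappa\geq0$ such that, for every sufficiently small $U$,
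\[
v(t)\asymp t^c|\log t|^\kappa,\qquad t\to0 .
\]
For $v_{J,j}$, the number $c$ is the smallest of the quotients $b_k/a_{jk}$, $a_{jk}>0$, that occur in \eqref{monomial} for this $J$ in charts centered on $\pi^{-1}(0)$.
\end{lemma}

\begin{proof}
Consider first $v=v_{J,j}$. Cover $\pi^{-1}(0)$ by finitely many charts centered on it. For small $U$, the set $\pi^{-1}(U)$ is contained in their union and contains a polydisc around each center. Shrinking a polydisc amounts to translating $y$. Hence
\[
C^{-1}\max W(T+C)\leq v(e^{-T})\leq C\max W(T-C),
\]
where the maximum is over the charts and the sets $S$, and
\[
W(T)=\sup_Q\int_{\{y\in\R_+^n:\ A_Jy\in Q,\ a\cdot y>T\}}e^{-b\cdot y}\,dy .
\]
Here $A_J$ consists of the rows of $A$ indexed by $J$, and $a=(a^1,\ldots,a^n)\neq0$ is the $j$-th row. By Lemma \ref{volume}, each $W$ is finite and tends to $0$ at infinity. Put
\begin{gather*}
c=\min_{a^k>0}b_k/a^k,\qquad Z=\{k:\ b_k=ca^k\},\qquad Z_0=\{k:\ b_k=a^k=0\},\\
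Y=\{y\in\R^Z:\ A_Jy=0,\ a\cdot y=0\},\qquad \kappa=\dim Y .
\end{gather*}
We claim that $W(T)\asymp e^{-cT}T^\kappa$.

First, $c>0$. Otherwise $b_k=0<a^k$ for some $k$, and unit cubes far out on the $k$-th axis would keep $W$ bounded below. Second, $A_J$ is injective on $\R^{Z_0}$. Otherwise $\R_+^{Z_0}$ would contain arbitrarily long segments on which $A_Jy$ is constant, and integration over their neighborhoods would give $W(0)=\infty$.

Fix the $y_k\geq0$ with $k\notin Z$, let $T'\geq1$, and consider the set of $y_Z\in\R_+^Z$ such that $A_Jy\in Q$ and $T'\leq a\cdot y\leq T'+1$. The coordinates in $Z\setminus Z_0$ are $O(T')$ on this set, so by the injectivity its diameter is $O(T')$. It also lies within a bounded distance of a translate of $Y$. Its volume is therefore $O(T'^\kappa)$. Moreover, $b\cdot y\geq c\,a\cdot y+c'\sum_{k\notin Z}y_k$ for some $c'>0$. Summing over $T'=T,T+1,\ldots$ and integrating in the other variables gives $W(T)\leq Ce^{-cT}T^\kappa$.

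For the opposite bound, take $y^0\in\R_+^Z$ with equal coordinates and $a\cdot y^0=T$. The set $(y^0+Y)\cap\R_+^Z$ contains a $\kappa$-dimensional ball of radius $T/C$. Add to it a fixed small cube $(0,\varepsilon)^n$. The resulting set has volume at least $T^\kappa/C$, it is mapped into a unit cube by $A_J$, and on it $a\cdot y>T$ and $b\cdot y\leq cT+C$. This proves the claim, and with it the asymptotics of $v_{J,j}$.

The same argument applies to $t^{m-1}v_0(t)$. In that case there is no condition $A_Jy\in Q$, the monomial $x^a$ generates $(f_1,\ldots,f_m)$, and $b$ is the exponent of $df_\jh\wedge dz_S$.

It remains to locate $c$. Summing a geometric series over unit cubes gives $v_0\leq C\sum_{j\geq1} v_j$, so $c\geq1/\mu$ in all cases by Lemma \ref{volume}. On the other hand, $|df_J\wedge df_j|\leq C|df_J|$, and the finite maps $(f_J,f_j,z_{S'})$ are open. A change of variables then gives $v(t)\geq t/C$ for small $t$, so $c\leq1$.
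\end{proof}

We now construct the form $\varphi_0$. Let $p=m$. For each $S$ with $|S|=n-m$, choose a neighborhood $U_S\subset U$ of $0$ which $(f,z_S)$ maps properly onto a polydisc $D\times D_S$, with the same $D\subset\C^m$ for all $S$. Take test functions $\rho_S\geq0$ on $D_S$ with $\rho_S(0)=1$, and take $\rho$ as in Section \ref{example} with support in $D$. Put
\[
\Theta=\sum_S\mathbf 1_{U_S}\,\rho_S(z_S)\sq{dz_S},\qquad \varphi_0=(-1)^mi^{m^2}\rho(f)\,|z|^2\,df\wedge\Theta .
\]
Each term of $\varphi_0$ has compact support in its $U_S$, so $\varphi_0$ is a test form. The constant is chosen so that $\overline{df}\wedge\varphi_0=\rho(f)|z|^2\sq{df}\wedge\Theta$. Let $\beta=i\partial\debar|z|^2$ and
\[
\varsigma_j=\sq{d\log f_\jh}\wedge\beta\wedge\Theta .
\]
Then $\varsigma_j\leq C\sigma_\jh$ on $U$, and $\sigma_\jh\leq C\varsigma_j$ on a smaller neighborhood $U_1$ of $0$.

\begin{lemma}\label{extremal}
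The direct image $g=f_*(|z|^2\Theta)$ is a continuous plurisubharmonic function on $D$, and for $h\in C_c^2(D)$,
\begin{equation}\label{laplace}
\int_D\frac{\partial^2h}{\partial w_j\partial\bar w_j}\,g\,\sq{dw}=\int_Xh(f)\,\sq{df_\jh}\wedge\beta\wedge\Theta .
\end{equation}
For flat cut-offs and small $\epsilon$,
\begin{align}
\I^{\varphi_0}(\epsilon)&=\int_Dg\prod_i\tilde\chi_i(|w_i|^2/\epsilon_i)\,\sq{d\log w},\label{mean}\\
\epsilon_j\partial_{\epsilon_j}\I^{\varphi_0}(\epsilon)&=\int_X(1-\chi_j^\epsilon)\prod_{i\neq j}\tilde\chi_i^\epsilon\,d\varsigma_j .\label{positive}
\end{align}
\end{lemma}

\begin{proof}
The sum of $|z|^2$ over the fibers of $(f,z_S)$, counted with multiplicities, is continuous on $D\times D_S$. It is plurisubharmonic outside the branch locus, and hence everywhere. We obtain $g$ by integrating it against $\rho_S\sq{dz_S}$ and summing over $S$. This proves the first assertion and \eqref{mean}.

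The left side of \eqref{laplace} equals
\[
\int_X|z|^2\,i\partial\debar(h\circ f)\wedge\sq{df_\jh}\wedge\Theta .
\]
Each term of $\Theta$ is closed on $U_S$, and $h(f)\rho_S(z_S)$ has compact support there. So Stokes' theorem gives \eqref{laplace}. Finally,
\[
\epsilon_j\partial_{\epsilon_j}\frac{\tilde\chi_j(|w_j|^2/\epsilon_j)}{|w_j|^2}=\frac{\partial^2}{\partial w_j\partial\bar w_j}\big(1-\chi_j(|w_j|^2/\epsilon_j)\big),
\]
and \eqref{positive} follows from \eqref{mean} and \eqref{laplace}.
\end{proof}

The last two lemmas are needed only for Theorem \ref{T4}. We keep $p=m$, fix a compact neighborhood $K\subset U$ of $0$, and take charts and a partition of unity as in the proof of Proposition \ref{dom}. The vector fields $\partial/\partial y_k$ and $\partial/\partial\theta_k$ are linear combinations of $x_k\partial/\partial x_k$ and its conjugate. The Jacobian matrix $F'$ of $F$ with respect to $(y,\theta)$ is therefore real analytic in $x$ near $\bar\Delta$, and so is
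\[
\Lambda=\det(F'F'^{\,T}).
\]
For $0<\eta<1/2$, let $B_\eta\subset\R^m$ be the set of points at distance at most $\eta$ from the union, over the charts, of the sets $F(\{x_1\cdots x_n\neq0,\ \Lambda<\eta^{2m}\})$.

\begin{lemma}\label{sard}
For all unit cubes $Q\subset\R^m$, the measure of $B_\eta\cap Q$ is at most $C\eta^{1/2}$.
\end{lemma}

\begin{proof}
We use the following case of Yomdin's quantitative Sard theorem, \cite{Y}. Let $\phi$ map a cube of side at most $R$ in $\R^d$ to $\R^m$, $d\geq m$, and let its derivatives of orders $1,\ldots,l$ be bounded by $R$. Then the image of the set where the $m$-th singular value of $\phi'$ is at most $R\eta$ can be covered by $C\eta^{1-m-d/l}$ balls of radius $\eta$, where $C=C(d,m,l,R)$.

Fix a chart and a set $H\subset\{1,\ldots,n\}$. Consider the points where $\Lambda<\eta^{2m}$, where $F$ is within distance $1$ of $Q$, and where $|x_k|<\eta$ precisely for $k\in H$. Let $\phi(y,\theta)=-Ay+q(x^H)$, where $x^H$ is $x$ with the coordinates in $H$ replaced by $0$. The derivatives of $\phi$ of each positive order are bounded. At the points under consideration, $F-\phi$ and $F'-\phi'$ are $O(\eta)$, so the $m$-th singular value of $\phi'$ is $O(\eta)$.

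The variables $\theta$ and $y_k$, $k\notin H$, range over $O(|\log\eta|^n)$ unit cubes. On each of these, the condition on $F$ confines $Ay_H$ to a set of bounded diameter. Since $\phi$ and $\phi'$ depend on $y_H\in\R^H$ only through $Ay_H$, we lose no values by restricting $y_H$ to a suitable cube of bounded size in $\R^H$. Yomdin's theorem with $d=2n$ and $l=6n$ now shows that $B_\eta\cap Q$ is covered by $O(|\log\eta|^n\eta^{2/3-m})$ balls of radius $O(\eta)$.
\end{proof}

If $\tau\notin B_\eta$, then $\Lambda\geq\eta^{2m}$ in every chart wherever $|F-\tau|\leq\eta$. There $F$ and its restrictions to the coordinate hyperplanes are submersions. So the tube $\{F=\tau\}$ is smooth, it meets the exceptional set in a null set, and $I^\varphi(e^\tau)$ may be computed on $\X$. Here $e^\tau=(e^{\tau_1},\ldots,e^{\tau_m})$, and tubes are oriented as fibers of $F$.

Choose a smooth function $\zeta$ that is $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. In each chart, multiply the corresponding function of the partition of unity by $\zeta(\Lambda/\eta^{2m})$. Let $I_\eta(\tau)$ be the resulting integral over $\{F=\tau\}$. It is a smooth function on $\R^m$, because $F$ is a proper submersion on the support of each term. It agrees with $I^\varphi\circ\exp$ on the ball of radius $\eta$ around any point outside $B_\eta$.

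\begin{lemma}\label{smooth}
There is an integer $L$ such that, for all $\alpha\in\N^m$ and all $\varphi$ supported in $K$,
\[
\sup|\partial^\alpha I_\eta|\leq C_\alpha\|\varphi\|_{L+|\alpha|}\,\eta^{-L(1+|\alpha|)}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth and supported in a unit cube. For bidegree reasons, $dF_1\wedge\cdots\wedge dF_m\wedge\varphi=\overline{d\log f}\wedge\varphi$. Hence $\int I_\eta\,\partial^\alpha\Phi\,d\tau$ is a finite sum of terms
\[
\int_\Delta(\partial^\alpha\Phi)(F)\,\zeta(\Lambda/\eta^{2m})\,\psi\,\frac{\bar x^b}{x^\ell}\,dy\,d\theta .
\]
The columns of $F'^{\,T}(F'F'^{\,T})^{-1}$ are vector fields $\xi_i$ in the variables $(y,\theta)$ such that $\xi_i(\Phi\circ F)=(\partial_i\Phi)\circ F$. Their coefficients are smooth functions of $x$ divided by $\Lambda$.

We integrate by parts $|\alpha|$ times with these fields. There are no boundary terms as $y_k\to\infty$: if $x_k$ divides some $f_i$ the integrand vanishes for large $y_k$, and otherwise $\ell_k=0$ and $b_k\geq1$. Differentiation in $y_k$ or $\theta_k$ multiplies $\bar x^b/x^\ell$ by a constant. We therefore arrive at an integral as in \eqref{chartint}, with a new function $\psi_\alpha$ in place of $\psi$. Since $\Lambda\geq\eta^{2m}/2$ on its support,
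\[
\|\psi_\alpha\|_M\leq C_\alpha\|\varphi\|_{M+|\alpha|}\,\eta^{-2m(M+2|\alpha|)}.
\]
Lemma \ref{chart} and the first part of Lemma \ref{volume} give
\[
\Big|\int I_\eta\,\partial^\alpha\Phi\,d\tau\Big|\leq C_\alpha\|\varphi\|_{M+|\alpha|}\,\eta^{-2m(M+2|\alpha|)}\|\Phi\|_M,
\]
uniformly in the position of the cube. The lemma follows, because the Dirac measure is a finite sum of derivatives of $C^M$ functions with small support.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T4}}\label{proofs}

For functions $h_1,\ldots,h_m$ such that the $h_i/f_i$ are of class $C^2$, put
\[
T_J(\varphi)=\int_X\frac{\prod_{k\notin J}h_k\,\bigwedge_{i\in J}\debar h_i}{f_1\cdots f_m}\wedge\varphi .
\]
For each $j$ we have
\begin{equation}\label{parts}
T_P(\varphi)=\sum_{J\in\J_j}\pm T_J(\varphi_J),
\end{equation}
where $\varphi_J=\varphi$ if $|J|=p$ and $\varphi_J=\debar\varphi$ if $|J|=p-1$. Indeed, if $j>p$ then $\J_j=\{P\}$, and if $j\leq p$ this is Stokes' theorem applied to $T_{P\setminus\{j\}}(\debar\varphi)$.

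\begin{proof}[Proof of Theorem \ref{T1}]
Take $h_j=\tilde\chi_j^\epsilon$ and $h_i=\chi_i^\epsilon$ for $i\neq j$. Then $T_P(\varphi)=-\epsilon_j\partial_{\epsilon_j}\I^\varphi$. Each term on the right of \eqref{parts} is an integral as in Proposition \ref{dom}, with
\begin{equation}\label{Phi}
\Phi(\tau)=\prod_{i\in J\cup\{j\}}\tilde\chi_i(e^{\tau_i}/\epsilon_i)\prod_{k\notin J\cup\{j\}}\chi_k(e^{\tau_k}/\epsilon_k).
\end{equation}
Since $\chi_i$ is smooth on $[0,\infty]$, the function $s\mapsto\tilde\chi_i(e^s)$ and its derivatives are $O(e^{-|s|})$. Thus
\[
\Phi^*(\tau)\leq C\prod_{i\in J\cup\{j\}}e^{-|\tau_i-\log\epsilon_i|}.
\]
Summing over unit cubes we obtain, uniformly in $\epsilon$,
\begin{equation}\label{main}
|\epsilon_j\partial_{\epsilon_j}\I^\varphi(\epsilon)|\leq C\|\varphi\|_{M+1}\sum_{J\in\J_j}\sum_{l\in\Z}e^{-|l|}\,v_{J,j}(e^l\epsilon_j).
\end{equation}
If $\chi_j$ is flat, only a fixed finite set of $l$ occurs.

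By Lemma \ref{volume}, the double sum is $O(\epsilon_j^{1/\mu})$ if $\mu\geq2$ or if $\chi_j$ is flat. Otherwise it is $O(\epsilon_j(1+\log^+(1/\epsilon_j)))$. Integrating in one variable at a time gives the asserted estimates on the open orthant, and they extend to its closure. Sharpness was shown in Section \ref{example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{main} and Lemma \ref{asymp},
\[
|\partial_{\epsilon_j}\I^\varphi|\leq C\|\varphi\|_{M+1}\,\omega_j(\epsilon_j)/\epsilon_j .
\]
Since $0<c_j\leq1$, the function $\omega_j(t)/t$ is nonincreasing for small $t$, and its integral over an interval of length $\delta$ is at most $\int_0^\delta\omega_j(t)\,dt/t\leq C\omega_j(\delta)$. This proves \eqref{modulus}.

To prove \eqref{rate}, let $\varphi$ be supported in a fixed compact subset of the neighborhood $U_1$ introduced before Lemma \ref{extremal}. Let all $\chi_i'$ be supported in $[1/R,R]$. Choose a flat nondecreasing cut-off $\chi_*$ with $\chi_*'>0$ on $[1/(3R),3R]$, and let $\I_*$ be the integral \eqref{reg} formed with $\chi_*$ and $\varphi_0$.

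For $\Phi$ as in \eqref{Phi}, with $J=\jh$, the function $\Phi^*(F)$ vanishes unless all $|f_i|^2/\epsilon_i$ lie in $[1/(eR),eR]$. On that interval $1-\chi_*$ and $\tilde\chi_*$ have positive lower bounds. Proposition \ref{dom}, applied in $U_1$, and \eqref{positive} therefore give
\[
|\partial_{\epsilon_j}\I^\varphi(\epsilon)|\leq C\|\varphi\|_{M+1}\prod_i\|\chi_i\|_{M+1}\cdot\partial_{\epsilon_j}\I_*(\epsilon)
\]
for small $\epsilon$. The function $\I_*$ is nondecreasing in each variable. By \eqref{positive} and the inequality $\varsigma_j\leq C\sigma_\jh$, we also have $t\frac{d}{dt}\I_*(t,\ldots,t)\leq Cv_0(Ct)$. So, with $\delta=|\epsilon|$,
\[
\I_*(\epsilon)-\I_*(0)\leq\I_*(\delta,\ldots,\delta)-\I_*(0)\leq C\int_0^\delta v_0(Ct)\,\frac{dt}t\leq C\omega_0(\delta).
\]
Integration along the segment from $0$ to $\epsilon$ now yields
\begin{equation}\label{ratechi}
|\I^\varphi(\epsilon)-R^f.\varphi|\leq C\|\varphi\|_{M+1}\prod_i\|\chi_i\|_{M+1}\cdot\omega_0(|\epsilon|).
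\end{equation}
Here $C$ and the range of $\epsilon$ depend on the cut-offs only through $R$. This proves \eqref{rate}.

We turn to the lower bounds. The construction of $\varphi_0$ can be carried out in any neighborhood of $0$. Let the cut-offs be nondecreasing, and choose $t_0>0$ such that they vanish on $[0,t_0]$. The integrand in \eqref{positive} is nonnegative. Keeping only the range $\delta/2\leq\epsilon_j\leq\delta$ when we integrate, we get for $\epsilon_j=0$ and small $\epsilon_i>0$, $i\neq j$,
\[
\I^{\varphi_0}(\epsilon+\delta e_j)-\I^{\varphi_0}(\epsilon)\geq\log2\int_{|f_j|^2<t_0\delta/2}\ \prod_{i\neq j}\tilde\chi_i^\epsilon\,d\varsigma_j .
\]
Each $\tilde\chi_i$ has a positive lower bound on some interval. So the product has a positive lower bound when $F_\jh$ lies in a box of fixed size, whose position is determined by the $\epsilon_i$. A unit cube is covered by boundedly many such boxes. If $U_2\subset U_1$ is a small enough neighborhood of $0$, all boxes that meet $F_\jh(U_2)$ correspond to small $\epsilon_i$. The supremum in \eqref{low1} is thus at least $v_j(t_0\delta/2)/C$, with $v_j$ computed in $U_2$. Lemma \ref{asymp} gives \eqref{low1}.

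Let $G(r)$ be the mean of $g$ over the torus $\{|w_i|^2=r_i\}$, and let $G_0(t)$ be its mean over the sphere $\{|w|^2=t\}$. Since $g$ is plurisubharmonic, $G$ is nondecreasing in each variable. The sphere is a union of tori with $r_i\leq t$, so $G_0(t)\leq G(t,\ldots,t)$. From \eqref{mean} we get $R^f.\varphi_0=(2\pi)^mg(0)$ and
\[
\I^{\varphi_0}(\delta,\ldots,\delta)-R^f.\varphi_0\geq(2\pi)^m\big(G_0(t_0\delta)-g(0)\big).
\]
By \eqref{laplace} and Lemma \ref{asymp}, the mass of the Laplacian of $g$ on $\{|w|^2<t\}$ is comparable to $t^{m-1}\omega_0(t)$. Jensen's formula in $\R^{2m}$ then gives
\begin{equation}\label{jensen}
G_0(\delta)-g(0)\asymp\int_0^\delta\omega_0(t)\,\frac{dt}t\asymp\omega_0(\delta),
\end{equation}
and \eqref{low2} follows.
\end{proof}

\begin{remark}\label{mixed}
Let $p<m$ and let the cut-offs be flat and nondecreasing. Then the optimal modulus of continuity of \eqref{reg} in $\epsilon_j$ is $\max_{J\in\J_j}v_{J,j}$. The upper bound follows from \eqref{main} as above. For the lower bound, fix $J\in\J_j$ and let $\varphi_0$ be the form belonging to the complete intersection $(f_J,f_j)$. Take $\varphi_0$ if $J\cup\{j\}=P$ and $\debar\varphi_0$ otherwise, multiply it by all $f_k$ with $k\notin J\cup\{j\}$, and let the corresponding $\epsilon_k$ tend to $0$. Up to sign, \eqref{reg} becomes the integral in \eqref{low1} for $(f_J,f_j)$. In particular, this gives the exact modulus in \cite[Theorem 1]{S2} for such cut-offs.
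\end{remark}

\begin{remark}\label{loj}
If $m=n$, then $g(w)=\sum_{f(z)=w}|z|^2$. This function is nonnegative and subharmonic, so its maximum on a ball is at most a constant times its mean over the concentric sphere of twice the radius. By \eqref{jensen},
\[
\max\{|z|^2:\ |f(z)|^2\leq\delta\}\asymp\omega_0(\delta).
\]
Hence $1/c_0$ is the infimum of all $s$ such that $|z|^s\leq C|f(z)|$ near $0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\gamma_j$ be the smallest of the exponents $c$ that Lemma \ref{asymp} assigns to the $v_{J,j}$, $J\in\J_j$. Then $\gamma_j\geq1/\mu$, and $\gamma_j=c_j$ if $p=m$. Take $h_i=|f_i|^{2\lambda_i}$ in \eqref{parts}, with $s=\real\lambda$ large. Then $T_P(\varphi)=\Gamma^\varphi(\lambda)$, and $T_J(\varphi_J)$ is $\prod_{i\in J}\lambda_i$ times the integral in Proposition \ref{dom} with $\Phi(\tau)=e^{\lambda\cdot\tau}$.

Decompose $\Phi$ by a partition of unity consisting of the integer translates of one test function on $\R^m$. This writes the integral as a series of entire functions of $\lambda$. Since the $F_i$ are bounded above, Proposition \ref{dom} shows that the series converges locally uniformly in the interior of the set where $\int_Ue^{s\cdot F}d\sigma_J<\infty$. Summing over unit cubes and using Lemma \ref{asymp}, we see that this integral is finite on
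\[
\Omega_j=\{s\in\R^m:\ s_j>-\gamma_j,\ s_i>0\text{ for }i\neq j\}.
\]
So $\Gamma^\varphi$ is holomorphic in the tube over the connected open set $\bigcup_j\Omega_j$. By Bochner's tube theorem, \cite[Theorem 2.5.10]{Ho}, it is holomorphic in the tube over the convex hull, which is $\{\sum_js_j^-/\gamma_j<1\}$. This proves both statements about holomorphy. The sharpness in terms of $\mu$ was shown in Section \ref{example}.

Finally let $p=m$. Applying \eqref{laplace} to $h=\rho(w)|w_j|^2\prod_i|w_i|^{2\lambda_i-2}$ gives
\[
\frac{\lambda_j^2\,\Gamma^{\varphi_0}(\lambda)}{\lambda_1\cdots\lambda_m}=\int_X\rho(f)\,e^{\lambda\cdot F}\,d\varsigma_j+H(\lambda).
\]
The term $H$ comes from derivatives of $\rho$ with respect to $w_j$ and $\bar w_j$. These vanish near $w_j=0$, so $H$ is holomorphic for $\lambda_j\in\C$ and $\real\lambda_i>0$, $i\neq j$.

Set $\lambda_i=\varepsilon>0$ for $i\neq j$. The integral converges for $\real\lambda_j>-c_j$. By the last statement of Lemma \ref{asymp}, there is a chart with $b_k=c_ja_{jk}>0$ for some $k$. Hence it diverges for real $\lambda_j<-c_j-C\varepsilon$. By Landau's theorem it is singular at some $\lambda_j\in[-c_j-C\varepsilon,-c_j]$. Letting $\varepsilon\to0$, we conclude that $\Gamma^{\varphi_0}$ is not holomorphic at $-c_je_j$.
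\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $M$ be as in \eqref{ratechi} and $L$ as in Lemma \ref{smooth}. Choose $a>0$ and then an integer $k$ such that
\[
2a(L+1)m(M+1)<c_0-\gamma,\qquad 2a(k-L)\geq1 .
\]
For small $\epsilon_0$, put
\[
E=\{\epsilon\in(0,\epsilon_0)^m:\ (\log\epsilon_1,\ldots,\log\epsilon_m)\in B_{|\epsilon|^{2a}}\}.
\]
Since $B_\eta$ increases with $\eta$, (i) follows from Lemma \ref{sard}.

Let $\epsilon=e^\tau\notin E$, $\eta=|\epsilon|^{2a}$ and $h=\eta^{L+1}$. Fix a test function $\psi$ on $(-1/m,1/m)$ with integral $1$ and with vanishing moments of orders $1,\ldots,k-1$. Let $\chi$ be the flat cut-off defined by $\tilde\chi(e^s)=h^{-1}\psi(s/h)$. Its derivative is supported in $[1/e,e]$, and $\|\chi\|_{M+1}\leq Ch^{-M-1}$. We use $\chi$ for all the cut-offs in \eqref{reg}. Since $\tau\notin B_\eta$, integration along the fibers of $F$ gives
\[
\I^\varphi(\epsilon)=\int I_\eta(\tau+hs)\,\psi(s_1)\cdots\psi(s_m)\,ds,\qquad I^\varphi(\epsilon)=I_\eta(\tau).
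\]
By Taylor's formula and Lemma \ref{smooth},
\[
|\I^\varphi(\epsilon)-I^\varphi(\epsilon)|\leq C\|\varphi\|_{L+k}\,h^k\eta^{-L(1+k)}=C\|\varphi\|_{L+k}\,\eta^{k-L}\leq C\|\varphi\|_{L+k}\,|\epsilon| .
\]
By \eqref{ratechi} and the choice of $a$,
\[
|\I^\varphi(\epsilon)-R^f.\varphi|\leq C\|\varphi\|_{M+1}\,h^{-m(M+1)}\omega_0(|\epsilon|)\leq C\|\varphi\|_{M+1}\,|\epsilon|^\gamma .
\]
As $\gamma<1$, these two estimates prove (ii).

For (iii), fix $s$ and let $r$ vary in a box $\prod_j[r_j^0,2r_j^0]$. By (i), the set of $r$ for which the path lies in $E$ at $\delta=e^{-l}$ has measure $O(e^{-la\min_js_j})$. By the Borel--Cantelli lemma, for almost every $r$ this happens for only finitely many $l\in\N$.

Now $E$ and the path are definable in the real field with exponentiation and restricted analytic functions. By van den Dries and Miller, \cite{DM}, every subset of $\R$ definable in this structure is a finite union of points and intervals. This applies to the set of $\delta$ for which the path lies in $E$. If that set omits a sequence tending to $0$, it therefore omits an interval $(0,\delta_0)$. This proves (iii).

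Finally, $I^{\varphi_0}=(2\pi)^mG$ for almost all small $\epsilon$. By \eqref{jensen} and the monotonicity of $G$, we have $I^{\varphi_0}-R^f.\varphi_0\geq\omega_0(\delta)/C$ almost everywhere on $[\delta,2\delta]^m$. So (i) and (ii) are incompatible when $\gamma>c_0$.
\end{proof}

\end{document}
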